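\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\x}{\underline x}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{coro}[satz]{Corollary}
\newtheorem{definition}[satz]{Definition}
\newtheorem{remark}[satz]{Remark}
\newtheorem*{satzo}{Theorem}

\title{On endomorphisms of local cohomology functors and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $I$ be an ideal of a complete local ring $R$ with $H^l_I(R)=0$ for
$l\neq h$. Hellus and St\"uckrad proved that $H^h_I(R)$ and its Matlis
dual both have endomorphism ring $R$. We give a short proof: under this
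hypothesis local cohomology is a universal $\delta$-functor from both
ends, so $H^h_I$ has the same endomorphisms as the torsion functor
$\Gamma_I$, and these are plainly scalars. We also shorten the proof of
their criteria for set-theoretic complete intersections.
\end{abstract}

\section{Introduction}

All rings are commutative and noetherian, and $I$ always denotes a proper
ideal. We write $\Gamma_I=H^0_I$ for the $I$-torsion functor and $H^l_I$
for its right derived functors. Over a local ring $(R,m)$, $E$ is an
injective hull of $R/m$ and $D=\Hom_R(-,E)$ is the Matlis dual functor.

Suppose that $R$ is complete local and that $H:=H^h_I(R)$ is its only
non-zero local cohomology module with support in $I$. Hellus and
St\"uckrad \cite[Theorems 2.2 and 2.5]{HS} showed that the canonical maps
\[ R\to \End_R(H)\qquad\hbox{and}\qquad R\to \End_R(D(H)) \]
are bijective. In section 2 we prove this by passing from modules to
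functors. The functors $H^0_I,\dots,H^h_I$ vanish on injective modules,
except for the first, and on projective modules, except for the last. By
dimension shifting, an endomorphism of either end therefore extends
uniquely to the whole sequence, and
\[ \End_R(H)\cong\End(H^h_I)\cong\End(\Gamma_I)\cong\varprojlim R/I^n=R. \]
The same lemma handles $D(H)$.

The original proof rests on Khashyarmanesh's isomorphism
$D(H^h_I(D(H)))\cong R$ \cite[Corollary 2.6]{K1}, a spectral sequence and
Matlis biduality. Later treatments compute $\Ext^h_R(H,R)$ \cite{K2},
study the evaluation map $H\otimes_RD(H)\to E$ \cite{S}, use a truncation
complex and the derived functors of completion \cite{MZ}, or determine
$H^h_I(D(H))$ from the structure of injective modules
\cite[Theorem 3.5]{PDR}. The statement on $H$ also follows quickly from
Greenlees--May duality \cite{GM,AJL}. None of these intermediate results
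is needed here, nor is any computation with complexes. Besides the first
properties of local cohomology we use only the textbook criterion for a
$\delta$-functor to be universal; for $D(H)$ we add the equality
$\End_R(E)=R$.

Closest to our argument is the generalized local duality of Hellus
\cite[Theorem 6.4.1]{H} and of Hellus and Schenzel
\cite[Theorem 3.1]{HSch}, where $H^{h-i}_I$ is identified with
$\Tor^R_i(H,-)$. This is universality from the top end, and we claim no
novelty for it. What we have not found in the literature is the idea of
combining it with universality from the bottom end to compute
endomorphism rings.

In section 3 we deduce the other main result of Hellus and St\"uckrad
\cite[Theorem 3.7]{HS}. For a sequence $\x=x_1,\dots,x_h$ we write
$\x^l=x_1^l,\dots,x_h^l$.

\begin{satzo}
Let $R$ be complete local, let $\x=x_1,\dots,x_h\in I$ be an $R$-regular
sequence with $h\geq1$, and assume $H^l_I(R)=0$ for $l>h$. Put
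$\Omega:=D(H^h_I(R))$, and let $J$ be the ideal of all $r\in R$ whose
class in $R/\x^lR$ is $I$-torsion for every $l\geq1$. Then these
conditions are equivalent:

(i) $\sqrt I=\sqrt{\x R}$.

(ii) $\x$ is regular on $\Omega$.

(iii) $\Omega/\x\Omega\to H^h_{\x R}(\Omega)$ is injective.

(iv) $J\to\Gamma_I(R/\x R)$ is surjective.

(v) $J=R$.
\end{satzo}

The equivalence of (i) and (ii) is due to Hellus
\cite[Corollary 1.1.4]{H}; we include a proof, using the same induction as
Hartshorne and Polini \cite{HP}. For (iii) $\iff$ (iv) we dualize, as in
\cite{HS}. The simplification is a direct proof of (iv) $\Rightarrow$ (i)
from $\Ann_R(H)=0$. It replaces the nested inductions of
\cite[Lemma 3.2]{HS}, which adapt an argument of Marley and Rogers.

\section{Endomorphism Rings of Functors and Modules}

\begin{definition}
(i) For an $R$-module $M$, let $\mu_M:R\to\End_R(M)$ be the structure map
of the $R$-algebra $\End_R(M)$. If $R$ is local, let
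$\iota_M:M\to D(D(M))$ be the evaluation map.

(ii) For a covariant or contravariant functor $F$ from $R$-modules to
$R$-modules, let $\End(F)$ be the $R$-algebra of natural transformations
$F\to F$. Here $r\in R$ acts as multiplication by $r$ on each $F(M)$.
\end{definition}

We recall Grothendieck's criterion \cite[Proposition 2.2.1]{G} for
$\delta$-functors from $R$-modules to an abelian category.

\begin{quote}
If $(T^i)_{i\geq0}$ is a cohomological $\delta$-functor and $T^i$ vanishes
on injective modules for $i>0$, then $T$ is universal: for any other such
$\delta$-functor $U$, with or without the vanishing property, each natural
transformation $T^0\to U^0$ extends uniquely to a morphism $T\to U$.
Dually, if $(T_i)_{i\geq0}$ and $(U_i)_{i\geq0}$ are homological
$\delta$-functors and $T_i$ vanishes on projective modules for $i>0$, then
each natural transformation $U_0\to T_0$ extends uniquely to a morphism
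$U\to T$.
\end{quote}

\begin{lemma}\label{ends}
Assume $H^l_I(R)=0$ for $l\neq h$ and put $H:=H^h_I(R)$.

(i) $H^h_I\cong H\otimes_R-$.

(ii) $\End(H^h_I)\cong\End(\Gamma_I)$ as $R$-algebras.

(iii) If $R$ is local, $\End(D\circ H^h_I)\cong\End(D\circ\Gamma_I)$ as
$R$-algebras.
\end{lemma}
{\it Proof.} (i) Local cohomology commutes with direct sums, so $H^l_I$
vanishes on projective modules for $l\neq h$. For $l>h$ it follows that
$H^l_I(M)\cong H^{l+1}_I(M')$, where $M'$ is a first syzygy of $M$. Since
$H^l_I=0$ for large $l$, we get $H^l_I=0$ for all $l>h$. Thus $H^h_I$ is
right exact and preserves direct sums, which gives (i).

(ii) Let $A$ be the $R$-algebra of endomorphisms of the $\delta$-functor
$(H^0_I,\dots,H^h_I)$, that is, of families of natural endomorphisms
commuting with the connecting maps. Consider the two projections
\[ \End(H^0_I)\longleftarrow A\longrightarrow\End(H^h_I). \]
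The left one is bijective by the criterion, because $H^l_I$ vanishes on
injective modules for $l>0$. Read backwards, the same sequence is a
homological $\delta$-functor $T_i=H^{h-i}_I$, and $T_i$ vanishes on
projective modules for $i>0$. So the right one is bijective too.

(iii) As $D$ is exact, $(D\circ H^0_I,\dots,D\circ H^h_I)$ is a
$\delta$-functor with values in the opposite of the category of
$R$-modules. It has the same vanishing properties, so the proof of (ii)
applies.\hfill$\square$

\begin{satz}\label{main}
Let $R$ be a complete local ring, assume $H^l_I(R)=0$ for $l\neq h$, and
put $H:=H^h_I(R)$. Then

(i) $\mu_H:R\to\End_R(H)$ and

(ii) $\mu_{D(H)}:R\to\End_R(D(H))$

\noindent are isomorphisms of $R$-algebras.
\end{satz}
{\it Proof.} (i) A natural endomorphism $\eta$ of $H\otimes_R-$ equals
$\eta_R\otimes-$, by naturality for the maps $R\to M$. So lemma
\ref{ends} gives
\[ \End_R(H)\cong\End(H^h_I)\cong\End(\Gamma_I), \]
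and we must show that each $\eta\in\End(\Gamma_I)$ is multiplication by a
unique $r\in R$. The elements $\eta_{R/I^n}(1)\in R/I^n$ are compatible
with the projections. Since $R$ is $I$-adically complete, they are the
classes of a unique $r\in R$. If $z\in M$ and $I^nz=0$, naturality for
$R/I^n\to M$, $1\mapsto z$, yields $\eta_M(z)=rz$.

(ii) By lemma \ref{ends} (i) and adjointness,
$D\circ H^h_I\cong\Hom_R(-,D(H))$. So Yoneda's lemma and lemma \ref{ends}
(iii) give
\[ \End_R(D(H))\cong\End(D\circ H^h_I)\cong\End(D\circ\Gamma_I). \]
Let $\eta\in\End(D\circ\Gamma_I)$. We have $D(\Gamma_I(E))=\End_R(E)=R$,
so $\eta_E(\id_E)=r\cdot\id_E$ for a unique $r\in R$. Any
$f:\Gamma_I(M)\to E$ extends to a map $g:M\to E$, and $D(\Gamma_I(g))$
sends $\id_E$ to $f$. Naturality for $g$ yields $\eta_M(f)=rf$.
\hfill$\square$

\bigskip
The remaining assertions of \cite[Theorem 2.2]{HS}, and Khashyarmanesh's
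isomorphism with them, now come out as consequences.

\begin{coro}\label{faithful}
Under the hypotheses of theorem \ref{main}, $\Ann_R(H)=0$, and all the
canonical maps
\[ R\xrightarrow{\ \mu_H\ }\End_R(H)\xrightarrow{\Hom_R(H,\iota_H)}
\Hom_R(H,D(D(H)))\longrightarrow D(H^h_I(D(H))) \]
are isomorphisms.
\end{coro}
{\it Proof.} The annihilator of $H$ is the kernel of $\mu_H$. Adjointness
gives
\[ \Hom_R(H,D(D(H)))\cong D(H\otimes_RD(H))\cong\End_R(D(H)), \]
with $\iota_H$ corresponding to $\id_{D(H)}$. By lemma \ref{ends} (i) the
middle term is $D(H^h_I(D(H)))$, and this defines the third map. By
theorem \ref{main}, the second map takes a basis $\id_H$ to a basis
$\iota_H$.\hfill$\square$

\begin{remark}
The ring entered the proof of theorem \ref{main} (i) only through the
equality $R=\varprojlim R/I^n$. Over any noetherian ring, local or not,
the same lines give $\End_R(H)\cong\varprojlim R/I^n$. For local rings
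this is contained in \cite[Theorem 1.1]{MZ}.
\end{remark}

\section{Set-theoretic Complete Intersections}

In this section $R$ is complete local, $\x=x_1,\dots,x_h\in I$ is an
$R$-regular sequence with $h\geq1$, and $H^l_I(R)=0$ for $l>h$. The
regular sequence forces $H^l_I(R)=0$ for $l<h$, so section 2 applies. Two
lemmas prepare the proof of theorem \ref{crit}.

\begin{definition}
Put $H:=H^h_I(R)$, $\Omega:=D(H)$, $y:=x_1\cdots x_h$ and
$A_l:=R/\x^lR$ for $l\geq1$.

(i) We denote by
\[ \kappa:\Omega/\x\Omega\to
H^h_{\x R}(\Omega)=\varinjlim\Omega/\x^l\Omega \]
the canonical map; the transition maps of the limit are induced by $y$.

(ii) We set $J:=\{r\in R\mid rA_l\subseteq\Gamma_I(A_l)\hbox{ for all }
l\geq1\}$, and denote by $j:J\to\Gamma_I(A_1)$ the restriction of
$R\to A_1$.
\end{definition}

These are the ideal $J_{\x,I}$ and the map $j_{\x,I}$ of
\cite[Remark 3.4]{HS}.

\begin{lemma}\label{koszul}
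There are isomorphisms $\Gamma_I(A_l)\cong(0:_H\x^l)$ which turn the
projection $\Gamma_I(A_{l+1})\to\Gamma_I(A_l)$ into multiplication by $y$.
\end{lemma}
{\it Proof.} By the proof of lemma \ref{ends}, $(H^{h-i}_I)_{i\geq0}$ is a
universal homological $\delta$-functor starting with $H\otimes_R-$. Hence
$\Gamma_I\cong\Tor^R_h(H,-)$. Resolving $A_l$ by the Koszul complex on
$\x^l$ gives $\Tor^R_h(H,A_l)=(0:_H\x^l)$. The projection $A_{l+1}\to A_l$
lifts to the map of Koszul complexes given by $e_i\mapsto x_ie_i$ on the
basis in degree one, and this map is multiplication by $y$ in degree $h$.
\hfill$\square$

\begin{lemma}\label{ann}
If $j$ is surjective, then $\Ann_R(J)=0$.
\end{lemma}
{\it Proof.} The hypothesis says $\Gamma_I(A_1)=JA_1$. Fix $l$. Since $\x$
is regular, there is a filtration $0=M_0\subset\dots\subset M_n=A_l$ with
all factors isomorphic to $A_1$. (Lower one exponent at a time, using that
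each $x_i$ is regular modulo powers of the others.)

We show $\Gamma_I(M_k)\subseteq JM_k$ by induction on $k$. The class of
$z\in\Gamma_I(M_k)$ in $M_k/M_{k-1}\cong A_1$ is $I$-torsion, so
$z-w\in M_{k-1}$ for some $w\in JM_k$. By the definition of $J$, $w$ is
$I$-torsion. Thus $z-w\in\Gamma_I(M_{k-1})\subseteq JM_{k-1}$, and
$z\in JM_k$.

Consequently $\Ann_R(J)$ kills $\Gamma_I(A_l)\cong(0:_H\x^l)$ for every
$l$. The union of these submodules is $H$, and $\Ann_R(H)=0$ by corollary
\ref{faithful}.\hfill$\square$

\begin{satz}\label{crit}
Under the assumptions of this section, these conditions are equivalent:

(i) $\sqrt I=\sqrt{\x R}$.

(ii) $\x$ is regular on $\Omega$.

(iii) $\kappa$ is injective.

(iv) $j$ is surjective.

(v) $J=R$.
\end{satz}
{\it Proof.} (i) $\Rightarrow$ (v) $\Rightarrow$ (iv): Under (i) every
$A_l$ is $I$-torsion, so $J=R$; and $R$ maps onto $A_1$.

(iv) $\Rightarrow$ (i): Suppose that a prime $p$ contains $\x$ but not
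$I$. As in \cite[Remark 3.6]{HS}, Krull's intersection theorem gives
$JR_p\subseteq\bigcap_l\x^lR_p=0$. Then $\Ann_R(J)\not\subseteq p$, which
contradicts lemma \ref{ann}.

(iii) $\iff$ (iv): We have $\Omega/\x^l\Omega=D(0:_H\x^l)$. By lemma
\ref{koszul}, the direct system $(\Omega/\x^l\Omega)_l$ is therefore the
dual of the inverse system $(\Gamma_I(A_l))_l$. The modules
$\Gamma_I(A_l)$ are finitely generated, hence Matlis reflexive, and
$R=\varprojlim A_l$. So
\[ D(H^h_{\x R}(\Omega))=\varprojlim\Gamma_I(A_l)=J, \]
and $D(\kappa)$ is the projection to the first term, which is $j$. Since
$D$ is faithfully exact, $\kappa$ is injective exactly when $j$ is
surjective.

(i) $\iff$ (ii): For $0\leq i\leq h$ put $S_i:=R/(x_1,\dots,x_i)R$ and
$H_i:=H^{h-i}_I(S_i)$. As $x_{i+1},\dots,x_h$ is $S_i$-regular,
$H^l_I(S_i)=0$ for $l<h-i$. For $i\geq1$, multiplication by $x_i$ on
$S_{i-1}$ thus gives an exact sequence
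\[ 0\to H_i\to H_{i-1}\xrightarrow{x_i}H_{i-1}\to H^{h-i+1}_I(S_i)\to
H^{h-i+2}_I(S_{i-1})\to\cdots \]
Hence $H_i\cong(0:_H(x_1,\dots,x_i))$ and
$D(H_i)\cong\Omega/(x_1,\dots,x_i)\Omega$. These modules are non-zero,
because $H$ is non-zero and $I$-torsion. So (ii) means that
$x_iH_{i-1}=H_{i-1}$ for $i=1,\dots,h$. Consider the condition
\[ (*_i)\qquad H^l_I(S_i)=0\ \hbox{ for all }l>h-i. \]
By hypothesis $(*_0)$ holds. If $(*_{i-1})$ holds, the exact sequence
shows that $(*_i)$ is equivalent to $x_iH_{i-1}=H_{i-1}$. Therefore (ii)
holds if and only if all $(*_i)$ hold.

Under (i), $IS_i$ is generated up to radical by $h-i$ elements, which
gives $(*_i)$. Conversely, $(*_h)$ lets us apply corollary \ref{faithful}
to the ideal $IS_h$ of $S_h$, in degree zero. So $\Gamma_I(S_h)$ is a
faithful $S_h$-module. Being finitely generated, it is killed by some
$I^n$. Hence $I^n\subseteq\x R$, which is (i).\hfill$\square$

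\end{document}
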